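# Deterministic generation of near-maximally entangled bright harmonics in resonant media

Claude

*Autonomous unpublished manuscript*

## Abstract

Transitions between laser-dressed states can entangle the harmonics of a classical driving field. In the original description of this effect, the entanglement is conditioned on the final state of the medium. We show that it is also small: $J$ resonances give at most $\log_2J$ ebits, however many harmonics are emitted. We then show that the same two ingredients, resonant transitions and state-dependent nonlinear response, suffice to approach the largest entanglement allowed by the photon number, with no measurement or post-selection. An explicit pulse sequence acting on one atom converts $J$ resonances into nearly $J-1$ ebits across every balanced division of the harmonics. With $N$ photons in each of $M$ harmonics, any $k\le M/2$ of them share $k\log_2N$ ebits with the rest, to leading order. Both figures are optimal. A second sequence, for initially uncorrelated atoms, comes within a factor $1-k/M$ of the maximum at every brightness, and its entanglement remains extensive after 70% output loss. The results hold for finite-level atoms in a lossless, weakly coupled cavity, with error bounds and without the rotating-wave approximation.

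## I. Introduction

Harmonic generation turns one classical field into many fields spread over several octaves. Conditional measurements [1], fully quantized theory [2] and photon-correlation experiments [3] indicate that the outgoing light need not be classical. It is then natural to ask how much entanglement this process can supply.

Yi *et al.* [4] found a mechanism that needs neither quantum input light nor material correlations. If the medium makes transitions between two dressed states with different nonlinear responses, the harmonics correlated to the excited state become entangled. They treated the transition to first order and quantified the entanglement for two harmonics.

Other routes use correlations of the dipole [5], excited atoms [6], back-action on the driver [7], squeezed driving light [8] or collective emission [9]. The closest sequel to Ref. [4] solves a driven two-level atom numerically to all orders, for two harmonics with about one photon each [10]. Criteria for certifying three-mode entanglement have also been proposed [11]. To our knowledge, no scheme of harmonic generation has been shown to give entanglement proportional to the number of harmonics across every division, or to approach the limit set by their brightness.

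Here we obtain both, deterministically. We use the Hamiltonian of Ref. [4], with a cavity that stores the harmonics, and we control the carrier phase as well as the envelope. The transitions are driven by a multiphoton resonance with the laser, an option mentioned in Ref. [4], and are kept to all orders.

Several tools come from other fields. Conditional displacements are known to give universal oscillator control [12]. Our way of disentangling the atom is a multimode version of the grid-state protocol of Hastrup *et al.* [13], and commutator loops are standard [14]. Classical codes are known to yield states maximally entangled across all divisions [15], including non-normalizable states of light [16]. Strong multipartite entanglement is also known for generic squeezed states [17,18]. Our contribution is to derive these operations from harmonic generation and to prove bounds at finite photon number that hold for every division at once.

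We first find what limits the entanglement, then construct pulse sequences that reach the limits.

## II. Limits on the entanglement of harmonic light

In atomic units and in the interaction picture for the field,

$$
\hat H=\hat H_0+\hat xF_{\rm cl}(t)+\hat x\hat F(t),\qquad 
\hat F=\sum_n\mathcal F_n\left(\hat a_ne^{-in\omega t}+\hat a_n^\dagger e^{in\omega t}\right). \tag{1}
$$

The sum covers $M\ge2$ harmonics, initially in vacuum. The atom has any finite number of levels and starts in its ground state $|g\rangle$. The vacuum fields $\mathcal F_n$ are proportional to a common small parameter $\epsilon$, set by the mode volume. For $N_a$ identical atoms, $\hat H_0$ and $\hat x$ are sums over the atoms.

Divide the harmonics into a group $A$ of $k\le M/2$ modes and its complement $B$. Let $E_A$ be the entanglement of formation between them. For pure states this is the entanglement entropy used in Ref. [4].

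The first limit is set by brightness. $E_A$ cannot exceed the entropy of $A$, which is largest for a thermal state. With at most $N$ photons per harmonic on average,

$$
E_A\le kS_{\rm th}(N)\le k\log_2\!\left[e\left(N+\tfrac12\right)\right], \tag{2}
$$

where $S_{\rm th}(N)=(N+1)\log_2(N+1)-N\log_2N$.

How close are the states of Ref. [4] to this limit? They have the form

$$
|\phi_e\rangle=\int dt'\,c(t')\prod_n|\alpha_n(t')\rangle ,
$$

where $t'$ is the excitation time. For $J$ Freeman resonances the integral reduces to $J$ product states, so

$$
E_A\le\log_2J. \tag{3}
$$

For the exact resonance solved in Ref. [4], $c(t')\propto t'\ge0$, and the amplitudes $\alpha_n(t')$ are imaginary and lie on a straight line. Only one collective mode of $A$ depends on $t'$. Call its amplitude $\beta(t')$ and its quadratures $X,P$.

All overlaps of these coherent states are positive, and $[\beta^*(t')+\beta(t'')]^2\le0$. The normally ordered mean of $X^2$ is therefore nonpositive, so $\langle X^2\rangle\le1/2$. Also $\langle P^2\rangle\le2kN+1$. A mode whose covariance matrix has determinant $\nu^2$ has entropy at most $S_{\rm th}(\nu-\frac12)$ [19]. Hence

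$$
E_A\le\tfrac12\log_2\!\left(kN+\tfrac12\right)+\log_2e. \tag{4}
$$

At large $N$ this is smaller than Eq. (2) by a factor $2k$.

Going beyond first order leaves much more room. Suppose one atom can change between two dressed states at $J$ instants, and the field is coherently displaced in between. After the first instant, each atomic state is correlated to one product state of light. Each later instant at most doubles this number. Thus, with or without a final measurement of the atomic level,

$$
E_A\le J-1. \tag{5}
$$

To reach Eqs. (2) and (5), the different excitation histories must produce distinguishable fields on both sides of every balanced division. The atom must also keep no record of its history.

## III. General formalism

We use quantitative versions of the two conditions identified in Ref. [4].

**(i) Resonant transitions.** Some pulse of fixed duration mixes $|g\rangle$ and an excited state $|e\rangle$ in equal proportions, leaving no population in other levels. An example is a multiphoton Freeman resonance with net transition probability $1/2$. We call such a pulse a *passage*. At small $\epsilon$ it emits negligibly and counts as one instant.

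**(ii) Different responses.** For driving amplitudes from $0$ to some $F_0$, the Floquet states $u_g(\theta),u_e(\theta)$ that evolve from $|g\rangle,|e\rangle$ have quasienergies that are nondegenerate modulo $\omega$. Here $\theta$ is the carrier phase. At $F_0$, the harmonic dipoles

$$
x_{jj,n}=\frac1{2\pi}\int_0^{2\pi}\!d\theta\,e^{in\theta}\langle u_j|\hat x|u_j\rangle
$$

satisfy $d_n\equiv(x_{gg,n}-x_{ee,n})/2\ne0$ for all $M$ harmonics.

Both conditions concern only the semiclassical problem. Section IV E verifies them for a two-level atom.

Consider an *emission pulse* $F_0\cos(\omega t+\varphi)$, with a plateau of length $T$ and adiabatic ramps. Up to a known phase and an error bounded below, it leaves the atom in state $j=g,e$ and displaces the harmonics by

$$
\beta_n=-i\mathcal F_nx_{jj,n}e^{-in\varphi}T. \tag{6}
$$

We write $D(\boldsymbol\beta)=\exp\sum_n(\beta_n\hat a_n^\dagger-\beta_n^*\hat a_n)$.

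The factor $e^{-in\varphi}$ lets one driver address each harmonic separately. Given any $\mathbf v\in\mathbb C^M$, set $\Theta_n=iv_n/(\mathcal F_nd_n)$ and $L=2n_{\max}+1$. Use $L$ pulses with

$$
\varphi_l=\frac{2\pi l}{L},\qquad T_l=\frac2L\sum_n\left[|\Theta_n|+{\rm Re}\left(\Theta_ne^{in\varphi_l}\right)\right]\ge0. \tag{7}
$$

Discrete Fourier orthogonality gives $\sum_lT_le^{-in\varphi_l}=\Theta_n$. Apply the pulses with half these lengths, first in one order and then in reverse. This cancels the commutator phases, because $D(\boldsymbol\alpha)D(\boldsymbol\beta)D(\boldsymbol\alpha)=D(2\boldsymbol\alpha+\boldsymbol\beta)$. The net displacement is

$$
(N_a\zeta_n+\hat\Sigma_z)\,v_n,\qquad \zeta_n=\frac{x_{gg,n}+x_{ee,n}}{2d_n},
$$

where $\hat\Sigma_z$ is the sum over atoms of $\hat\sigma_z=|g\rangle\langle g|-|e\rangle\langle e|$.

The part containing $\zeta_n$ does not depend on the atomic state. It can be commuted to the end of any sequence, where it does not affect entanglement. Doing so produces only known atomic rotations about $z$. These, and the phases from Eq. (6), are cancelled by field-free delays, which give arbitrary $z$ rotations.

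A passage between two suitable delays is a $\pi/2$ rotation about any chosen equatorial axis. The first passage prepares the state $|+\rangle$, with $\sigma_x=1$. In the frame that follows the later passages, we therefore have the operations

$$
\hat C_{\mathbf r}(\mathbf v)=D(\hat\Sigma_{\mathbf r}\mathbf v),\qquad \mathbf v\in\mathbb C^M, \tag{8}
$$

where $\hat\Sigma_{\mathbf r}$ is the collective Pauli operator along the current axis $\mathbf r$, initially $\mathbf z$. Rotations about $\mathbf r$ need no passage. Changing to a perpendicular axis needs one.

The Appendix shows that a sequence of $n_p$ pulses with total plateau time $T_{\rm tot}$ reproduces the exact solution of Eq. (1) with norm error

$$
\big\|\Psi_{\rm exact}-\Psi_{\rm ideal}\big\|\le C\left[n_p\sqrt{\epsilon R}+\epsilon R^3\right],\qquad R=1+\epsilon T_{\rm tot}, \tag{9}
$$

provided $\epsilon R\le1$. The constant $C$ depends on the atoms, the mode set, $F_0$ and the pulse shapes, but not on $\epsilon$ or the sequence. By Eq. (7), $R$ is independent of $\epsilon$ for given displacements. The error therefore vanishes as $\epsilon\to0$ at any target brightness.

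## IV. Results and Discussion

### A. Estimates

A displacement of unit size takes a time of order $1/(\mathcal F_n|d_n|)$. For the cavity considered in Ref. [4], with wavelength 590 nm and a volume of one cubic wavelength, $\mathcal F\simeq6\times10^{-7}$ a.u. An illustrative $|d|=0.1$ a.u. gives about 0.4 ns.

In the ensemble sequence below, the relevant time is instead $1/(\sqrt{N_a}\mathcal F|d|)$. It depends on the atomic density and is about 3 ps at $10^{17}$ cm$^{-3}$. These figures indicate time scales only. We have not evaluated $C$ for a real atom.

### B. One ebit per resonance

Take one atom and let $K=\lfloor M/2\rfloor$. Our main result is the following.

> For every integer $b\ge1$, every $0<\delta\le1/4$ and all sufficiently small $\epsilon$, there is an explicit sequence with $J=2Kb+1$ passages whose output, with the atom traced out, satisfies
> $$E_A\ge2kb\,(1-\delta^2)-2\delta \tag{10}$$
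> for every group $A$ of $k\le K$ harmonics. Each harmonic contains on average at most $N=c_04^b/\delta^2$ photons, with $c_0$ independent of $b$, $\delta$ and $\epsilon$.

For balanced divisions, $k=K$, the bound tends to $J-1$ as $\delta\to0$ and saturates Eq. (5). Choosing instead $\delta^2=1/b$ gives, at fixed $M$,

$$
E_A\ge k\log_2N-k\log_2\log_2N-O(1), \tag{11}
$$

which saturates Eq. (2) to leading order for all divisions simultaneously.

*Target state.* Label the harmonics $m=1,\dots,M$, and choose a prime $p\ge M$. Over the integers modulo $p$, take the Lagrange interpolation polynomials for the nodes $1,\dots,K$. Let $V_{mj}\in\{0,\dots,p-1\}$ be the value of the $j$th polynomial at $m$.

The first $K$ rows of the $M\times K$ matrix $V$ form the identity. Any $K$ rows are independent modulo $p$, since a nonzero polynomial of degree below $K$ has fewer than $K$ roots. Their determinant is thus a nonzero integer, and they are independent over $\mathbb C$. This is the Reed–Solomon construction.

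With $s=M/\delta$, the target is the cat-like state

$$
|\Phi\rangle=2^{-Kb}\sum_{\mathbf z}e^{i\chi(\mathbf z)}\,|sV\mathbf z\rangle . \tag{12}
$$

The real and imaginary parts of $z_1,\dots,z_K$ run over the odd integers between $-2^b$ and $2^b$. The phases $\chi$ are fixed by the sequence and will not matter.

All coherent amplitudes in this sum differ by vectors $\boldsymbol\Delta$ of the lattice $2s(\mathbb Z+i\mathbb Z)^M$. Their overlaps are controlled by

$$
\gamma=\sum_{\boldsymbol\Delta\ne0}(1+|\boldsymbol\Delta|^2)e^{-|\boldsymbol\Delta|^2/2}
\le2\Big[\Big(\sum_{q\in\mathbb Z}e^{-s^2q^2}\Big)^{2M}-1\Big]
\le24Me^{-s^2}\le\frac{\delta^3}{100}. \tag{13}
$$

Here we used $(1+x)e^{-x/2}\le2e^{-x/4}$ and $s\ge4M$. By the row-sum bound, the Gram matrix of any such family of coherent states has eigenvalues in $[1-\gamma,1+\gamma]$. The same holds for the displaced one-photon states $D(\boldsymbol\beta)|1_j\rangle$, whose overlaps have modulus $\big|1-|\Delta_j|^2\big|e^{-|\boldsymbol\Delta|^2/2}$.

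*Pulse sequence.* There are $2K$ real coordinates $y={\rm Re}(u^*z_j)$, with $u=1$ or $i$. Each has a unique expansion $y=\sum_{l=0}^{b-1}\sigma_l2^l$ with $\sigma_l=\pm1$. We generate the coordinates one after another, taking $l=b-1,\dots,0$ for each. Every digit takes two steps and starts with the atom in $|+\rangle$ and with $\mathbf r\perp\mathbf x$.

The first step writes the digit. Apply $\hat C_{\mathbf r}(s2^lu\mathbf V_j)$, where $\mathbf V_j$ is the $j$th column of $V$. Every branch of the wavefunction splits into two of equal weight. In these, $y$ has changed by $\sigma2^l$ and the atomic Bloch vector is $\sigma\mathbf r$, with $\sigma=\pm1$.

The second step erases the digit from the atom. Before the split, $y$ was zero if $l=b-1$ and an odd multiple of $2^{l+1}$ otherwise. After it,

$$
y/2^l-o_l\equiv\sigma\pmod4,
$$

where $o_{b-1}=0$ and $o_l=2$ for $l<b-1$. Use one passage to change the axis to $\mathbf r'=\mathbf r\times\mathbf x$, and apply

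$$
\exp\!\left[-\frac{i\pi}4\hat\sigma_{\mathbf r'}\left(\frac{\hat Y}{2^l}-o_l\right)\right],\qquad 
\hat Y=\frac{u^*\hat a_j+u\hat a_j^\dagger}{2s}. \tag{14}
$$

This is a rotation about $\mathbf r'$ times an operation (8) that displaces harmonic $j$ by $\pm w$, where $w=-i\pi u/(2^{l+3}s)$.

In each branch, $\hat Y$ has mean value $y$. If it were exactly $y$, Eq. (14) would rotate the Bloch vector by $\sigma\pi/2$ about $\mathbf r'$, taking $\sigma\mathbf r$ to $\mathbf x$. The atom would return to $|+\rangle$ in every branch.

Since $\mathbf r'\perp\mathbf x$, the next digit is written along $\mathbf r'$ with no further passage. The $2Kb$ digits therefore need $2Kb+1$ passages, including the initial one, and ideally produce $|+\rangle|\Phi\rangle$.

*Error from vacuum fluctuations.* On an atomic component with $\sigma_{\mathbf r'}=\pm1$, Eq. (14) gives exactly the ideal phase, but replaces $D(\boldsymbol\beta)|0\rangle$ by $D(\boldsymbol\beta)|\pm w\rangle$. Now

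$$
|w\rangle-|0\rangle=w\int_0^1d\lambda\,D(\lambda w)|1_j\rangle .
$$

For each $\lambda$, the states $D(\boldsymbol\beta)D(\lambda w)|1_j\rangle$ obey the Gram bound above. The squared branch amplitudes sum to one. Each erasure therefore has norm error at most $|w|\sqrt{1+\gamma}$, whatever the number of branches.

By unitarity, the total error is at most the sum

$$
2K\sqrt{1+\gamma}\sum_{l\ge0}\frac{\pi}{2^{l+3}s}\le\frac\pi4\,\delta\sqrt{1+\gamma}<0.8\,\delta .
$$

Choose $\epsilon$ so that Eq. (9) is below $0.2\delta$. The exact state is then within $\delta$ of $|+\rangle|\Phi\rangle$, apart from the known overall displacement. The field density matrix $\rho$ thus has fidelity $F\ge1-\delta^2$ with the normalized target.

*Entanglement.* The group $B$ has at least $K$ harmonics, so its amplitudes $sV_B\mathbf z$ determine $\mathbf z$. The rows $V_A$ have rank $k$. Choose $k$ independent columns of $V_A$ and fix the other components of $\mathbf z$. The value of $V_A\mathbf z$ then determines the remaining $k$ components. Hence each value of $V_A\mathbf z$ occurs in at most a fraction $4^{-kb}$ of the terms.

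For orthonormal coherent states, these fractions would be the squared Schmidt coefficients. Including the Gram matrices of $A$ and $B$ and the norm of $\Phi$, the largest squared coefficient obeys

$$
\lambda_A\le\frac{(1+\gamma)^2}{1-\gamma}\,4^{-kb}\le2^{-2kb+5\gamma}. \tag{15}
$$

Any state separable between $A$ and $B$ has fidelity at most $\lambda_A$ with the target.

The entanglement of formation is at least the relative entropy of entanglement, that is, the relative entropy to the nearest separable state [20]. Relative entropy cannot increase under the two-outcome measurement that tests for the target. Therefore

$$
E_A\ge F\log_2(1/\lambda_A)-h_2(F),
$$

where $h_2$ is the binary entropy. Using $h_2(\delta^2)\le2\delta\sqrt{1-\delta^2}\le2\delta-\delta^3$ together with Eqs. (13) and (15) gives Eq. (10).

Since $F>\lambda_A$ for every $A$, $\rho$ is also not a mixture of states separable across different divisions. It is genuinely $M$-partite entangled.

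*Photon number.* For the exact dynamics, Eq. (1) gives $|d\langle\hat a_n^\dagger\hat a_n\rangle/dt|\le2\mathcal F_n\|\hat x\|\langle\hat a_n^\dagger\hat a_n\rangle^{1/2}$, so

$$
\langle\hat a_n^\dagger\hat a_n\rangle\le(\mathcal F_n\|\hat x\|\,t)^2. \tag{16}
$$

The displacements form geometric series, so Eq. (7) gives $\epsilon T_{\rm tot}=O(s2^b)$. The ramps (see the Appendix), passages and delays add $O(n_p\sqrt\epsilon)$ to $\epsilon t$. This yields $N=c_04^b/\delta^2$ and completes the proof.

The sequence lasts a time of order $\sqrt N/\epsilon$. By Eq. (16), this is the scaling needed for one atom to emit $N$ photons at all.

### C. Atomic ensembles: analytical results at any brightness

The constant $c_0$ is large, so Eq. (11) is useful only for very bright light. A second sequence works at every $N$.

Let $G$ be a symmetric unitary $M\times M$ matrix, and write $G=WW^T$ with $W$ unitary. Define collective modes by $\hat a_m=\sum_jW_{mj}\hat c_j$, with commuting quadratures $\hat Q_j=(\hat c_j+\hat c_j^\dagger)/\sqrt2$. Prepare $N_a$ atoms in $|+\rangle$ and apply, for each $j$,

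$$
e^{i\xi\hat\Sigma_y\hat Q_j}\,e^{i\xi\hat\Sigma_z\hat Q_j}\,e^{-i\xi\hat\Sigma_y\hat Q_j}\,e^{-i\xi\hat\Sigma_z\hat Q_j},\qquad 2N_a\xi^2=\sqrt N. \tag{17}
$$

Each factor has the form (8), and the sequence uses $4M$ passages. The state-independent displacements cancel within each loop.

At a fixed value $Q$ of $\hat Q_j$ the atoms evolve independently. For each atom, Taylor expansion shows that the loop equals $\exp(-2i\xi^2Q^2\hat\sigma_x)$ up to an error bounded by a constant times $|\xi Q|^3$. The bound holds for all $Q$, because both operators are unitary. Summing over atoms and averaging over the vacuum distribution of $Q$, we find that the atoms return to $|+\rangle$ and the field is left in

$$
|\Phi_G\rangle=\prod_je^{-i\sqrt N\hat Q_j^2}|0\rangle, \tag{18}
$$

with norm error $O(MN^{3/4}N_a^{-1/2})$ in addition to Eq. (9). One atom gives the same result if each loop is repeated $N_a$ times.

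The formulas below refer to the limit state (18), obtained by taking $\epsilon\to0$ and then $N_a\to\infty$. The lower bounds on $E_A$ carry over to the actual output with vanishing corrections, because the relative entropy of entanglement is lower semicontinuous [21].

The state (18) is Gaussian. After a common phase rotation, its moments are

$$
\langle\hat a_m^\dagger\hat a_l\rangle=N\delta_{ml},\qquad\langle\hat a_m\hat a_l\rangle=\sqrt{N(N+1)}\,G_{ml}.
$$

Choose a Takagi basis of the block $G_{AA}$, that is, orthonormal vectors with $G_{AA}\mathbf e_j^*=t_j\mathbf e_j$ and $t_j\ge0$. Put $q_j=1-t_j^2$. By unitarity, the $q_j$ are the eigenvalues of $G_{AB}G_{AB}^\dagger$.

For $q_j>0$, the vectors $(G\mathbf e_j^*-t_j\mathbf e_j)/\sqrt{q_j}$ are orthonormal and lie in $B$. Since $GG^*=1$, each forms with $\mathbf e_j$ an independent pair of modes, on which $G$ acts as

$$
G_j=\begin{pmatrix}t_j&\sqrt{q_j}\\ \sqrt{q_j}&-t_j\end{pmatrix}.
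$$

The symplectic eigenvalues of $A$ then give

$$
E_A=\sum_{j=1}^kS_{\rm th}\!\left(\nu_j-\tfrac12\right),\qquad\nu_j^2=\tfrac14+N(N+1)q_j. \tag{19}
$$

The derivative of each term with respect to $\nu^2$ is $(2\nu)^{-1}\log_2[(2\nu+1)/(2\nu-1)]$, which decreases with $\nu$. Each term is therefore concave in $q_j$. It equals $0$ at $q_j=0$ and $S_{\rm th}(N)$ at $q_j=1$, so it is at least $q_jS_{\rm th}(N)$.

Now take the Fourier matrix $G_{ml}=e^{2\pi iml/M}/\sqrt M$. Its entries have equal modulus, so $\sum_jq_j=k(M-k)/M$ for every $A$. We obtain

$$
\boxed{\;\left(1-\frac kM\right)kS_{\rm th}(N)\le E_A\le kS_{\rm th}(N)\;} \tag{20}
$$

for all $M$, all $N$ and all divisions.

For prime $M$, every square submatrix of the Fourier matrix is nonsingular (Chebotarëv's theorem [22]). All $q_j$ are then positive, and Eq. (19) gives $E_A=k\log_2N+O(1)$ at large $N$. For general $M$, the same asymptotic result holds with $G=e^{i\vartheta\mathsf H}$, where $\mathsf H$ is the Hilbert matrix and $\vartheta\ne0$ is small. Indeed, $G_{AB}=i\vartheta\mathsf H_{AB}+O(\vartheta^2)$, and the Cauchy matrix $\mathsf H_{AB}$ has full rank. For $M=2$, choosing $G$ to be the exchange matrix attains Eq. (2) exactly.

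The table gives the entanglement in ebits at $N=100$ photons per harmonic, a brightness considered in Ref. [4].

| Division | Exact resonance of Ref. [4], Eq. (4) | State (18) | Maximum, Eq. (2) |
|---|---|---|---|
| 1 + 1 harmonics | at most 4.8 | 8.1 | 8.1 |
| any 5 + 5 harmonics | at most 6.0 | at least 20.2 | 40.5 |

This entanglement survives substantial loss. Let every harmonic be transmitted with efficiency $\eta$ after generation. In vacuum units, pair $j$ has position and momentum covariances $p_1\pm p_2G_j$, where

$$
p_1=1+2\eta N,\qquad p_2=2\eta\sqrt{N(N+1)}.
$$

After partial transposition [19], its smaller symplectic eigenvalue is

$$
\tilde\nu(q_j)=\sqrt{p_1^2-p_2^2+p_2^2q_j}-p_2\sqrt{q_j}.
$$

Up to a constant, $-\ln\tilde\nu$ equals ${\rm arsinh}\big[p_2\sqrt{q/(p_1^2-p_2^2)}\big]$, which is concave in $q$. Since $p_1^2-p_2^2=1+4\eta(1-\eta)N$, we have $\tilde\nu\le1$ at $q_0=(1-\eta)^2$. Also $\tilde\nu(1)=p_1-p_2<1$. It follows that, on $0\le q\le1$,

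$$
\max(0,-\log_2\tilde\nu)\ge\frac{q-q_0}{1-q_0}\log_2\frac1{p_1-p_2}.
$$

Summing over pairs bounds the logarithmic negativity of the Fourier state:

$$
\mathcal N_A\ge k\left[1-\frac{k}{M\eta(2-\eta)}\right]\log_2\frac1{p_1-p_2}. \tag{21}
$$

For $\eta>1-1/\sqrt2\simeq0.29$, this is at least a positive constant times $k$, for every division.

### D. Arbitrary states of the harmonics

The universality of conditional displacements [12] also carries over to harmonic generation. For one atom, let $\hat Q$ be any real linear combination of quadratures plus a constant. Conjugating an atomic rotation by $e^{-i\hat\sigma_z\hat Q/2}$ gives

$$
\exp[it(\hat\sigma_x\cos\hat Q+\hat\sigma_y\sin\hat Q)].
$$

Alternate $\hat Q$ with $-\hat Q$ and use the Trotter formula. This yields $e^{i\hat\sigma_x\hat O}$ for any real combination $\hat O$ of operators $\cos\hat Q$.

These combinations form the self-adjoint part of the irreducible algebra spanned by displacements. By Kaplansky's density theorem, every bounded self-adjoint operator is a strong limit of a bounded family of them. With the atom in $|+\rangle$, every field unitary is thus approximated strongly.

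Conditions (i) and (ii) therefore suffice to prepare any pure state of the $M$ harmonics deterministically, to any accuracy. This includes the conditional states of Ref. [4]. Unlike the two constructions above, this argument gives no bound on the length of the sequence.

### E. Application to the two-level atom

Take $\hat H_0=\omega_0|e\rangle\langle e|$ and $\hat x=\mu\hat\sigma_x$, the model of Ref. [10], with any finite set of odd harmonics.

A weak pulse with a nonzero Fourier component at $\omega_0$ has transition probability strictly between 0 and 1. Any pulse with such a probability, combined with delays, generates all rotations in finitely many steps. A composite pulse therefore satisfies condition (i).

For condition (ii), let $\omega_0/\omega$ be noninteger. The quasienergies are then nondegenerate at small $F_0$. The ratio $Z$ of the excited to the ground amplitude in $u_g$ is the small periodic solution of

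$$
i\dot Z=\omega_0Z+\Omega(1-Z^2),\qquad\Omega=\mu F_0\cos\omega t .
$$

The dipoles are $x_{gg}=-x_{ee}=\mu(Z+Z^*)/(1+|Z|^2)$.

Iteration gives a convergent series in $F_0$ with denominators $\omega_0+q\omega$, where $q$ is an integer. The coefficient of $F_0^n$ in $d_n$ is thus a rational function of $\omega$, regular at $\omega=0$. Its value there is determined by the static dipole $-2\mu\Omega/\sqrt{\omega_0^2+4\Omega^2}$, whose odd Taylor coefficients are all nonzero.

The rational function therefore has only finitely many zeros. Away from these frequencies, condition (ii) holds for all sufficiently small $F_0>0$, and all the results above apply.

## V. Conclusions and Outlook

Resonant transitions between dressed states with different nonlinear responses can generate nearly as much entanglement as the photon number permits. Keeping all transition histories raises the yield of $J$ resonances from at most $\log_2J$ to nearly $J-1$ ebits. Controlling the carrier phase raises the growth with brightness from at most $\frac12\log_2N$ to $k\log_2N$, for every group of $k\le M/2$ harmonics. Erasing the atomic record removes the need for post-selection.

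These statements concern finite-level atoms and discrete modes that are lossless during generation. The bound (9) requires weaker coupling, and hence longer coherence, as the brightness grows. Ionization, spontaneous emission and intracavity loss are not included, and Eq. (21) covers only loss after generation.

The ensemble sequence appears the more practical of the two, since it is collectively enhanced and its number of passages does not depend on $N$. For sodium, Ref. [4] reports $x_{ee,n}/x_{gg,n}=-8.91$ and $-25.53$ for $n=3$ and $5$, which suggests that the required contrast is available. Optimizing the eight-passage sequence for these two harmonics in the presence of ionization is a natural next step.

## Appendix: Error of the pulse description

Here we derive Eqs. (6) and (9). We use Duhamel's inequality: the distance between a trial wavefunction and the exact one is at most their initial distance plus $\int dt\,\|(\hat H-i\partial_t)\Psi_{\rm trial}\|$.

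*Photon moments.* Let $\hat N$ be the total photon number and $\Lambda=\|(\hat N+1)\Psi\|$. Acting on a normalized $\Psi$, operators linear and quadratic in $\hat a,\hat a^\dagger$ give norms $O(\sqrt\Lambda)$ and $O(\Lambda)$, respectively. A displacement of size at most $|\boldsymbol\beta|$, conditional or not, gives

$$
\Lambda'\le\Lambda+2|\boldsymbol\beta|\sqrt\Lambda+|\boldsymbol\beta|^2 .
$$

Thus $\sqrt\Lambda$ grows by at most $|\boldsymbol\beta|$, and $\sqrt\Lambda\le CR$ throughout the ideal sequence.

*Plateau.* Put $\theta=\omega t+\varphi$ and

$$
\hat{\mathcal L}=\hat H_0+\hat xF_0\cos\theta-i\omega\partial_\theta-\mathcal E_j,
$$

where $\mathcal E_j$ is the quasienergy, so that $\hat{\mathcal L}u_j=0$. The cycle average of the coupling in this state is

$$
\hat h=\sum_n\mathcal F_n\left(x_{jj,n}e^{-in\varphi}\hat a_n^\dagger+{\rm h.c.}\right).
$$

In $(\hat x\hat F-\hat h)u_j$, the coefficient of each field operator has zero cycle-averaged overlap with $u_j$. By nondegeneracy and the Fredholm alternative, the equation

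$$
\hat{\mathcal L}\hat w=-(\hat x\hat F-\hat h)u_j
$$

has a smooth periodic solution. It is of order $\epsilon$ and linear in the field operators.

For a field state $\psi$, take $\Psi_{\rm trial}=e^{-i\mathcal E_jt}(u_j+\hat w)e^{-i\hat ht}\psi$. Then

$$
(\hat H-i\partial_t)\Psi_{\rm trial}=e^{-i\mathcal E_jt}\left(\hat x\hat F\hat w-\hat w\hat h\right)e^{-i\hat ht}\psi ,
$$

which has norm at most $C\epsilon^2R^2$. Removing $\hat w$ at the two ends costs $C\epsilon R$. The plateau therefore implements $e^{-i\hat hT}$, which is Eq. (6), with error $C(\epsilon R+\epsilon^2R^2T)$. This estimate includes all transition dipoles and counter-rotating terms.

*Ramps.* Let each smooth ramp last a time $\tau$, and put $\varsigma=t/\tau$. Omitting $\hat x\hat F$ during the ramp costs $C\epsilon R\tau$.

Choose the phase of the instantaneous Floquet state so that $\langle u_j|\partial_\varsigma u_j\rangle$ has zero cycle average. Then $\hat{\mathcal L}w_1=i\partial_\varsigma u_j$ has a smooth periodic solution, with $\hat{\mathcal L}$ taken at the instantaneous amplitude. The trial function $e^{-i\int\mathcal E_jdt}(u_j+w_1/\tau)$ has residual $O(\tau^{-2})$, so the adiabatic error is $C/\tau$. Taking $\tau=(\epsilon R)^{-1/2}$ makes the error of each ramp at most $C\sqrt{\epsilon R}$.

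*Passages and delays.* These have bounded duration, so omitting $\hat x\hat F$ costs $C\epsilon R$ each.

For several atoms, take $u_j$ to be a product of single-atom Floquet states, and take $\hat h$ and $\hat w$ to be the sums of their single-atom contributions. The same equations hold, because the coupling is a sum of one-atom operators. Superpositions of atomic states follow by linearity. Summing over all pulses and using $\epsilon T_{\rm tot}\le R$ gives Eq. (9).
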